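\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newenvironment{proof}{\noindent {\bf Proof}}
{\hfill $\square$ \vspace{0.4cm}}

\newcommand{\vip}{\vskip0.15cm}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{{\cal P}}
\newcommand{\indiq}{{\bf 1}}
\newcommand{\e}{\varepsilon}
\newcommand{\Zin}{Z^{\rm in}}
\newcommand{\Zout}{Z^{\rm out}}

\newtheorem{theo}{\indent Theorem}[section]
\newtheorem{prop}[theo]{\indent Proposition}
\newtheorem{lem}[theo]{\indent Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{On the invariant distribution of the one-dimensional forest-fire
process with ignition rate at least $1/5$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent In the forest-fire process on $\zz$, trees grow at rate $1$, and a
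cluster of $k$ trees burns down at rate $\lambda k$. The case $\lambda=1$ is
the avalanche process, for which Bressaud and Fournier established uniqueness
of the invariant distribution, exponential convergence to equilibrium,
exponential mixing and perfect simulation. We prove these four properties for
all $\lambda\geq 1/5$, with constants independent of $\lambda$. The proof is a
path coupling whose elementary move is the removal of a whole cluster. We also
show that for every $\lambda>0$, all long-time limit points of the law of the
process are invariant. Uniqueness for $\lambda<1/5$ remains open.
\end{abstract}

\section{Notations and main results}\label{intro}

Fix $\lambda>0$. Each site of $\zz$ receives {\it seeds} at rate $1$ and
{\it matches} at rate $\lambda$, according to independent Poisson processes
indexed by $\rr$. Seeds and matches are called {\it marks}. A site is either
vacant (state $0$) or occupied (state $1$), and a {\it cluster} is a maximal
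interval of occupied sites. A seed makes its site occupied. A match on an
occupied site empties the cluster of that site, and a match on a vacant site
does nothing.

The state space $E$ is the set of configurations of $\{0,1\}^\zz$ with no
infinite cluster. If $\varphi\in E$ and $t\geq 0$, there are a.s., in both
directions, infinitely many sites that are vacant in $\varphi$ and receive no
seed during $[0,t]$. No fire crosses these sites, so the rules above define a
unique $E$-valued Markov process $(\eta^\varphi_t)_{t\geq0}$ starting from
$\varphi$. We write $\Pi^\varphi_t$ for the law of $\eta^\varphi_t$. For
$\lambda=1$, a vacant site is filled at rate $1$ and a cluster is emptied at a
rate equal to its size: this is the avalanche process of \cite{bf}.

The process {\it on an interval} $\Lambda$ is obtained by keeping all the sites
outside $\Lambda$ vacant. Unless otherwise stated, all processes are driven by
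the same marks. We denote by $\Gamma_A$ the marginal on $A\subset\zz$ of a
probability measure $\Gamma$, and we set $|\mu-\nu|_{TV}=\sup_G|\mu(G)-\nu(G)|$.

\begin{theo}\label{main}
There are universal constants $C>0$, $\alpha>0$ and $q\in(0,1)$ such that the
following holds for every $\lambda\geq 1/5$.

(a) The process has exactly one invariant distribution $\Pi\in\cP(E)$.

(b) For all $t\geq0$ and $l\geq0$,
$$
\sup_{\varphi\in E}\left|(\Pi^\varphi_t)_{[-l,l]}-\Pi_{[-l,l]}\right|_{TV}
\leq C(1+l)e^{-\alpha t}.
$$

(c) For each $l\geq 0$, the algorithm of Appendix \ref{appendix} stops a.s.\
and returns an exact sample of $\Pi_{[-l,l]}$.

(d) For all $k\in\zz$ and $n\geq1$,
$$
\left|\Pi_{(-\infty,k]\cup[k+n,\infty)}
-\Pi_{(-\infty,k]}\otimes\Pi_{[k+n,\infty)}\right|_{TV}\leq Cq^n.
$$
\end{theo}

One would like to have these properties for every $\lambda>0$, with constants
depending on $\lambda$. We have not been able to prove this. On the whole range
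we obtain the following weaker statement, which excludes persistent
oscillations.

\begin{theo}\label{all}
Let $\lambda>0$. For all $s\geq0$ and $l\geq0$,
\begin{equation}\label{shift}
\lim_{t\to\infty}\;\sup_{\varphi\in E}
\left|(\Pi^\varphi_{t+s})_{[-l,l]}-(\Pi^\varphi_t)_{[-l,l]}\right|_{TV}=0.
\end{equation}
If $\varphi_k\in E$ and $t_k\to\infty$, every weak limit point of
$(\Pi^{\varphi_k}_{t_k})_{k\geq1}$ belongs to $\cP(E)$ and is invariant. In
particular, whenever the invariant distribution is unique, the left-hand side
in Theorem \ref{main}-(b) tends to $0$ as $t\to\infty$.
\end{theo}

The model is a version of that of Drossel and Schwabl \cite{ds}, introduced as
an example of self-organized criticality. On $\zz$, its behaviour as
$\lambda\to0$ was studied by van den Berg and J\'arai \cite{vdbj}, Brouwer and
Pennanen \cite{bp}, and Bressaud and Fournier \cite{bf2,bf3}. Invariant
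distributions exist for all $\lambda>0$, by \cite{bp} on $\zz$ and by Stahl
\cite{stahl} on $\zz^d$. For the construction of the dynamics on general
graphs, including perturbative estimates for large $\lambda$, see D\"urre
\cite{du1,du2}.

The closest earlier result is \cite[Theorem 1.1]{bf}, which is the case
$\lambda=1$ of Theorem \ref{main}. Bressaud and Fournier indicate in
\cite[Section 1.4.1]{bf3} that their method should extend to
$\lambda>1-\e_0$ for some small $\e_0>0$, and that it fails for small
$\lambda$. We know of no earlier uniqueness theorem for a specified
$\lambda<1$. Their proof follows the contour of the occupied region of a
dominating system of independent spins. That system has density
$1/(1+\lambda)$, and they use the symmetry between its two states at
$\lambda=1$. At $\lambda=1/5$ its density is $5/6$.

\vip

We argue differently, by comparing two processes whose initial states differ by
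one cluster. The disagreement can only shrink until this cluster burns. At that
moment the two states again differ by a family of whole clusters, which we view
as the offspring of the first one. We give the weight $n/(n+6)$ to a cluster of
size $n$ and prove that the mean weight of the offspring is smaller than the
weight of the parent, in any environment. A bounded weight is suitable because
a large cluster burns before much can grow in its place.

The general scheme is the path coupling of Bubley and Dyer \cite{bd}, in the
form with stopping times developed by Hayes and Vigoda \cite{hv} and by
Bordewich, Dyer and Karpinski \cite{bdk}. What is specific to this paper is the
choice of the elementary move and the estimate of the offspring. The threshold
$1/5$ comes from this estimate, and we do not expect it to have any meaning for
the model. As in \cite{bf}, the invariant distribution is built from the past,
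following Propp and Wilson \cite{pw}. Our simulation algorithm is only of
theoretical interest, and the one in \cite{bf} is preferable when $\lambda=1$.
Theorem \ref{all} adapts an argument that Mountford \cite{mo} and Ram\'irez and
Varadhan \cite{rv} developed for systems with finite-range interactions.

\vip

Section \ref{coupling} describes the coupling, and Section \ref{offspring}
contains the estimate of the offspring. Theorem \ref{main} is proved in Section
\ref{concl} and Appendix \ref{appendix}, and Theorem \ref{all} in Section
\ref{any}.

\section{The coupling of two processes differing by one cluster}
\label{coupling}

In this section and the next, $\lambda\geq1/5$ and all processes live on a
finite interval $\Lambda$. No constant depends on $\Lambda$. We set
\begin{equation}
b(m)=\frac{m}{m+6},\qquad m\geq0.
\end{equation}
This function is increasing and concave, with $b(0)=0$. Hence it is
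subadditive, and $1/7\leq b(m)\leq\min(1,m/7)$ for $m\geq1$.

Let $\varphi\in\{0,1\}^\Lambda$ and let $I$ be a cluster of $\varphi$. Up to a
translation, $I=[1,n]$. Let $\eta$ be the process started from $\varphi$, and
$\eta'$ the process started from $\varphi$ with $I$ emptied. Let $\tau$ be the
first time a match falls on the cluster of $\eta$ containing $I$, and let $y$
be the position of this match. For $t<\tau$, write this cluster as
$[1-\ell_t,n+r_t]$. Thus $\ell_0=r_0=0$. Let $D_t$ be the set of sites of $I$
that receive no seed during $[0,t]$. Finally, put
$$
K=[1-\ell_{\tau-},n+r_{\tau-}],\qquad D=D_\tau.
$$
The {\it offspring} of $I$ are the connected components of $K\setminus D$ that
do not contain $y$. We denote them by $R_1,\dots,R_N$, where $N$ may be $0$.

\begin{lem}\label{desc}
(i) For $t<\tau$, $\eta'_t$ is obtained from $\eta_t$ by emptying $D_t$.

(ii) The offspring are clusters of $\eta'_\tau$, and $\eta_\tau$ is obtained
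from $\eta'_\tau$ by emptying them.

(iii) Conditionally on $(\tau,y,K)$, the sites of $I$ belong to $D$
independently, each with probability $e^{-\tau}$.
\end{lem}

\begin{proof}{\bf .}
We check (i) mark by mark. Seeds clearly preserve the property. A match falling
before $\tau$ hits either a site that is vacant in both processes, or a cluster
of $\eta$ disjoint from $I$. The two neighbours of such a cluster are vacant in
$\eta$, so it is also a cluster of $\eta'$, and it burns in both processes.

By (i), the components of $K\setminus D$ are clusters of $\eta'_{\tau-}$. The
match at $y$ empties $K$ in $\eta$. In $\eta'$ it empties only the component
containing $y$, if there is one. This gives (ii).

Since $I$ is occupied in $\eta$ until $\tau$, the triple $(\tau,y,K)$ is a
function of the matches and of the seeds outside $I$. This gives (iii).
\end{proof}

Let $Z=\sum_{i=1}^N b(|R_i|)$ be the total weight of the offspring. No $R_i$
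meets both sides of $I$, since it would then be equal to $K$ and contain $y$.
If some $R_i$ meets the left part $[1-\ell_{\tau-},0]$, then it contains this
part, and we have $y\geq1$ and $D\neq\emptyset$. The same holds symmetrically
on the right. By subadditivity,
\begin{equation}\label{split}
Z\leq\Zin+\Zout,\qquad \Zin=\sum_{i=1}^N b(|R_i\cap I|),\qquad
\Zout=G\,\indiq_{\{D\neq\emptyset\}},
\end{equation}
where
$$
G=b(\ell_{\tau-})\indiq_{\{y\geq1\}}+b(r_{\tau-})\indiq_{\{y\leq n\}}.
$$
The following estimate is proved in Section \ref{offspring}.

\begin{prop}\label{est}
For all $\Lambda$, $\varphi$ and $I$, we have $\EE[Z]\leq0.99\,b(n)$.
\end{prop}

It implies that the two processes merge exponentially fast.

\begin{prop}\label{merge}
Set $\beta=1/30000$. For all $\Lambda$, $\varphi$, $I$ and $t\geq0$,
$$
\PP[\eta_t\neq\eta'_t]\leq1400\,b(n)\,e^{-\beta t}.
$$
\end{prop}

\begin{proof}{\bf .}
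{\bf Step 1.} We show that $\EE[e^{\beta\tau}Z]\leq0.995\,b(n)$. Let $\sigma$
be the time of the first match on $I$. Then $\tau\leq\sigma$, and $\sigma$ is
independent of the seeds and exponential with parameter
$\lambda n\geq\nu:=n/5$. By (\ref{split}), $Z\leq2+|I\setminus D_\sigma|/7$,
and $\EE[\,|I\setminus D_\sigma|\mid\sigma]\leq n\sigma$. Since
$\nu-\beta\geq0.19\,n$,
$$
\EE[(e^{\beta\tau}-1)Z]
\leq\EE\Big[(e^{\beta\sigma}-1)\Big(2+\frac{n\sigma}7\Big)\Big]
\leq\frac{2\beta}{\nu-\beta}+\frac n7\,\frac{2\beta}{(\nu-\beta)^2}
\leq19\beta.
$$
As $19\beta\leq133\beta\,b(n)\leq0.005\,b(n)$, the claim follows from
Proposition \ref{est}.

\vip

{\bf Step 2.} Fix $T>0$. Let $\Delta$ be the supremum of
$e^{\beta t}\PP[\eta_t\neq\eta'_t]/b(|I|)$ over all $t\leq T$ and all pairs
$(\varphi,I)$. It is finite. By Lemma \ref{desc}-(ii), we can go from
$\eta'_\tau$ to $\eta_\tau$ by emptying $R_1,\dots,R_N$ one after the other,
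and each step removes a cluster of the current configuration. Start a process
at time $\tau$ from each of these $N+1$ configurations. If the first and the
last differ at time $t$, then two consecutive ones differ at time $t$. The
strong Markov property thus gives, for $t\leq T$,
\begin{align*}
\PP[\eta_t\neq\eta'_t]
&\leq\PP[\tau>t]+\EE\big[\indiq_{\{\tau\leq t\}}Z\Delta e^{-\beta(t-\tau)}\big]\\
&\leq e^{-t/5}+0.995\,\Delta\,b(n)e^{-\beta t}
\leq(7+0.995\,\Delta)\,b(n)e^{-\beta t}.
\end{align*}
Hence $\Delta\leq7+0.995\,\Delta$, that is, $\Delta\leq1400$.
\end{proof}

\section{The weight of the offspring}\label{offspring}

We estimate the two terms of (\ref{split}) separately. The first involves only
the independent growth inside $I$.

\begin{lem}\label{inner}
For $n\geq7$, $\EE[\Zin]\leq b(n)-0.26$. For $n=1,\dots,6$, $\EE[\Zin]$ is at
most $0$, $0.034$, $0.078$, $0.124$, $0.175$, $0.229$ respectively.
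\end{lem}

\begin{proof}{\bf .}
If $n=1$, no offspring meets $I$. We assume that $n\geq2$.

\vip

{\bf Step 1.} Put $\delta_j=7(b(j)-b(j-1))=42/((j+5)(j+6))$, so that
$$
7\Zin=\sum_{j\geq1}\delta_j\,\#\{i:|R_i\cap I|\geq j\}.
$$
Suppose that $R_i$ lies to the right of $y$ and that $|R_i\cap I|\geq j$. Then
$x=\min R_i-1$ satisfies $x\geq y$, $x\in D$ and
$[x+1,x+j]\subset I\setminus D$. Symmetrically, an offspring to the left of $y$
yields a site $x\leq y$ with $x\in D$ and $[x-j,x-1]\subset I\setminus D$.

There are $n-j$ subintervals of $I$ with $j+1$ sites, and none of them is
contained both in $[y,\infty)$ and in $(-\infty,y]$. So each has to display one
prescribed pattern in order to be counted. By Lemma \ref{desc}-(iii), with
$\theta=1-e^{-\tau}$,
\begin{equation}\label{Jn}
7\,\EE[\Zin]\leq\EE[J_n(\theta)],\qquad
J_n(u)=(1-u)\sum_{j=1}^{n-1}(n-j)\delta_ju^j.
\end{equation}
The numbers $w_j=(n-j)\delta_j$ decrease from $w_1=n-1$ to $w_n=0$, and
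$w_1-w_2=(n+2)/4$. For $u\in[0,1]$, we deduce that
\begin{equation}\label{quad}
J_n(u)=w_1u-\sum_{j=2}^n(w_{j-1}-w_j)u^j\leq(n-1)u-\frac{n+2}4u^2.
\end{equation}
Also, $\tau$ is stochastically smaller than an exponential variable with
parameter $\nu=n/5$. Hence $\theta$ is stochastically smaller than a variable
$\bar\theta$ with $\PP[\bar\theta>u]=(1-u)^\nu$ for $u\in[0,1]$.

\vip

{\bf Step 2.} Let $n\geq7$. The right-hand side of (\ref{quad}) is increasing
on $[0,1]$. Using $\EE[\bar\theta]=5/(n+5)$ and
$\EE[\bar\theta^2]=50/((n+5)(n+10))$, we get
$$
\EE[\Zin]\leq\frac{10n^2+65n-150}{14(n+5)(n+10)}.
$$
This is at most $n/(n+6)-13/50$ if and only if $9n^3+214n^2-1240n-4800\geq0$.
This polynomial equals $93$ at $n=7$ and is increasing on $[7,\infty)$.

\vip

{\bf Step 3.} For $n=2,\dots,6$, the maximum of the concave polynomial $J_n$ on
$[0,1]$ is $0.25$, $0.597\dots$, $0.991\dots$, $1.41\dots$, $1.84\dots$
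respectively. It is thus at most $h_n$, where
$(h_2,\dots,h_6)=(1/4,\,3/5,\,1,\,3/2,\,2)$. Since
$(1-u)^\nu\leq1-\min(\nu,1)u$, (\ref{Jn}) and (\ref{quad}) give
$$
7\,\EE[\Zin]\leq\EE\big[\min((n-1)\bar\theta,h_n)\big]
\leq h_n-\frac{\min(\nu,1)\,h_n^2}{2(n-1)}.
$$
The stated values follow.
\end{proof}

The second term depends on the environment of $I$. We use only one fact about
it: before $\tau$, each of $\ell_t$ and $r_t$ is nondecreasing and jumps at
rate at most $1$. The sizes of the jumps may be arbitrary. For
$V:\{0,1,\dots\}^2\to[0,\infty)$ bounded, set
\begin{align*}
H(\ell,r)&=\sup_{\ell'>\ell}\big(V(\ell',r)-V(\ell,r)\big)_+
+\sup_{r'>r}\big(V(\ell,r')-V(\ell,r)\big)_+,\\
F(\ell,r)&=(n+r)b(\ell)+(n+\ell)b(r)-(n+\ell+r)V(\ell,r).
\end{align*}

\begin{lem}\label{super}
Let $A\geq0$, and assume that for all $(\ell,r)$,
\begin{equation}\label{drift}
F\leq0\qquad\hbox{and}\qquad5H-AV+F\leq0.
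\end{equation}
Then $\EE[e^{-A\tau/5}G]\leq V(0,0)$.
\end{lem}

\begin{proof}{\bf .}
Put $Y_t=e^{-At/5}V(\ell_t,r_t)$ for $t<\tau$ and $Y_t=e^{-A\tau/5}G$ for
$t\geq\tau$. Before $\tau$, the pair $(\ell_t,r_t)$ changes only when a seed
falls on one of the sites $-\ell_t$ and $n+r_t+1$. Each site of the cluster
receives a match at rate $\lambda$. Among these $n+\ell_t+r_t$ sites, $n+r_t$
belong to $[1,\infty)$ and $n+\ell_t$ belong to $(-\infty,n]$. Dynkin's formula
for the finite Markov chain $\eta$ shows that the drift of $Y$ before $\tau$ is
at most
$$
e^{-At/5}\big(H-AV/5+\lambda F\big)(\ell_t,r_t).
$$
Since $F\leq0$ and $\lambda\geq1/5$, this is nonpositive. So $Y$ is a bounded
supermartingale, and we let $t\to\infty$.
\end{proof}

\begin{lem}\label{outer}
For $n\geq7$, $\EE[\Zout]\leq1/4$. For $n=1,\dots,6$, $\EE[\Zout]$ is at most
$0.138$, $0.207$, $0.242$, $0.268$, $0.267$, $0.263$ respectively.
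\end{lem}

\begin{proof}{\bf .}
We apply Lemma \ref{super} with
$$
V(0,0)=\frac{10v}{10+A+n},\qquad V(\ell,0)=V(0,r)=v,\qquad
V(\ell,r)=M-\frac{c}{6+\min(\ell,r)}
$$
for $\ell,r\geq1$. The parameters depend on $n$ as follows.
\begin{itemize}
\item For $n\leq9$, $M=1$, and $A,c,v$ are given in Table \ref{tab}.
\item For $n\geq10$, $A=c=0$ and $v=(n+10)/40$. We take $M=21/20$ if
$n\leq16$, and $M=2$ if $n\geq17$.
\end{itemize}
Note that $v=(n+10)/40$ for all $n\geq7$. At $(0,0)$ we have $F=-nV(0,0)$ and
$H=2(v-V(0,0))$, so that (\ref{drift}) holds. We check the other cases, writing
$U=\ell+6$ and $W=r+6$.

\begin{table}[ht]
\centering\small
\begin{tabular}{c|ccc|cccc}
$n$&$A$&$c$&$v$&(\ref{c1})&(\ref{c2})&(\ref{c3}), $g=0$&(\ref{c3}), $g=1$\\
\hline
1&5&4.5&0.22&$6\leq6.10$&$30.25\leq36$&$361\leq504$&$841\leq1449$\\
2&2.5&4.3&0.275&$7\leq7.03$&$39.69\leq40.8$&$631\leq856$&$1589\leq1880$\\
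3&2.5&3.9&0.3&$8\leq8.05$&$47.61\leq50.4$&$974\leq1411$&$1845\leq2557$\\
4&0&3.5&0.375&$9\leq9.01$&$56.25\leq60$&$1333\leq2100$&$2916\leq3325$\\
5&0&3&0.4&$10\leq10.08$&$64\leq72$&$1681\leq3024$&$3136\leq4284$\\
6&0&2.5&0.42&$11\leq11.12$&$72.25\leq84$&$1981\leq4116$&$3249\leq5341$\\
7&0&2.3&0.425&$12\leq12.08$&$86.49\leq88.8$&$2266\leq4972$&$3493\leq6164$\\
8&0&1.5&0.45&$13\leq13.14$&$90.25\leq108$&$2353\leq6804$&$3136\leq7749$\\
9&0&1&0.475&$14\leq14.38$&$100\leq120$&$2401\leq8400$&$2916\leq9100$
\end{tabular}
\caption{The parameters for $n\leq9$, and the inequalities they have to
satisfy. Left-hand sides are rounded up and right-hand sides are rounded down.}
\label{tab}
\end{table}

\vip

{\bf Step 1.} Let $\ell\geq1$ and $r=0$; the case $\ell=0$, $r\geq1$ is
symmetric. Here $F=nb(\ell)-(n+\ell)v$. Since
$(n+\ell)(6+\ell)\geq4\ell\sqrt{6n}$, we have $F\leq0$ as soon as
$96v^2\geq n$. This is read from the table for $n\leq6$, and it follows from
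$v^2\geq n/40$ for $n\geq7$.

Next, $H=(M-c/U-v)_+$. If $H=0$, there is nothing more to check. Otherwise,
$$
5H-AV+F=5M+n-(A+n-1)v-\frac{5c+6n}U-vU.
$$
By the inequality of arithmetic and geometric means, this is nonpositive if
\begin{equation}\label{c1}
5M+n\leq(A+n-1)v+2\sqrt{(5c+6n)v}.
\end{equation}
For $n\leq9$, see the table. For $10\leq n\leq16$, we have $v\geq1/2$, so it
suffices that $21/4+n\leq(n-1)/2+2\sqrt{3n}$. This holds at $n=10$ and at
$n=16$, hence in between by concavity. For $n\geq17$, (\ref{c1}) reads
$$
1\leq\frac{n-1}{40}+\sqrt{\frac{3n}{5(n+10)}}.
$$
The right-hand side is increasing in $n$ and exceeds $1.01$ at $n=17$.

\vip

{\bf Step 2.} Let $1\leq\ell\leq r$, which is enough by symmetry, and let
$n\leq9$. Here $V=1-c/U$ and $H=c/U-c/W$. We must show that
$S_g:=g(5H-AV)+F\leq0$ for $g=0$ and $g=1$. Expanding, we find
$$
S_g=n-gA+c+\frac QU-(6-c)\frac WU-\frac{P+6U}W,
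$$
where
$$
P=5gc+6(n-6),\qquad Q=5gc-6(n-6)+c(gA+n-12).
$$
Since $P\geq-30$ and $U\geq7$, we have $P+6U>0$. With $z=1/U\in[0,1/7]$, it
follows that
$$
S_g\leq n-gA+c+Qz-2\sqrt{(6-c)(6+Pz)}.
$$
This bound is convex in $z$, so we need only consider $z=0$ and $z=1/7$. It is
nonpositive at these two points provided that, respectively,
\begin{gather}
(n+c)^2\leq24(6-c),\label{c2}\\
\big[n+36+(n-5)c+g(5c-(7-c)A)\big]^2\leq28(6-c)(6n+6+5gc).\label{c3}
\end{gather}
These inequalities are verified in the table.

\vip

{\bf Step 3.} Let $\ell,r\geq1$ and $n\geq10$. Here $V=M$ and $H=A=0$, so we
only need $F\leq0$. If $M=2$, this follows from $b\leq1$. If $10\leq n\leq16$
and $M=21/20$,
\begin{align*}
F&=n-(M-1)(n+U+W-12)-6(n-6)\Big(\frac1U+\frac1W\Big)
-6\Big(\frac UW+\frac WU\Big)\\
&\leq(2-M)(n-12)-4\sqrt{6(n-6)(M-1)}\;\leq\;3.8-4\sqrt{1.2}\;<\;0.
\end{align*}

\vip

{\bf Step 4.} Lemma \ref{super} now gives
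$\EE[e^{-A\tau/5}G]\leq10v/(10+A+n)$. By Lemma \ref{desc}-(iii),
$$
\EE[\Zout]=\EE[p_n(\tau)G],\qquad p_n(t)=1-(1-e^{-t})^n.
$$
We have $p_1(t)=e^{-t}$. Moreover, $p_2(t)\leq1.09\,e^{-t/2}$ and
$p_3(t)\leq1.25\,e^{-t/2}$, because the maxima of $2u-u^3$ and $3u-3u^3+u^5$ on
$[0,1]$ are $1.088\dots$ and $1.242\dots$ For $n\geq4$ we use $p_n\leq1$. For
$n=1,\dots,6$, the resulting bounds on $\EE[\Zout]$ are
$$
\frac{2.2}{16},\quad1.09\times\frac{2.75}{14.5},\quad
1.25\times\frac{3}{15.5},\quad\frac{3.75}{14},\quad\frac4{15},\quad
\frac{4.2}{16},
$$
and for $n\geq7$ the bound is $1/4$.
\end{proof}

\begin{proof} {\bf of Proposition \ref{est}.}
We add the bounds of Lemmas \ref{inner} and \ref{outer}. For $n\geq7$, we get
$\EE[Z]\leq b(n)-0.01\leq0.99\,b(n)$. For $n\leq6$, we get the following
values.
$$
\begin{array}{c|cccccc}
n&1&2&3&4&5&6\\ \hline
\hbox{bound on }\EE[Z]&0.138&0.241&0.320&0.392&0.442&0.492\\
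0.99\,b(n)&0.1414\dots&0.2475&0.33&0.396&0.45&0.495
\end{array}
$$
This proves the proposition.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{concl}

We will repeatedly use the following observation. Suppose that two processes
agree on $[x',x]$ at time $s$, that they use the same marks in $[x',x]$ during
$[s,t]$, and that $x'$ and $x$ are vacant in both throughout $[s,t]$. Then they
agree on $[x',x]$ throughout $[s,t]$.

The process is not Feller on $\{0,1\}^\zz$. The next lemma, valid for all
$\lambda>0$, makes up for this. We denote the semigroup by $(P_s)_{s\geq0}$.

\begin{lem}\label{cont}
If $\mu_k\in\cP(E)$ converges weakly to $\mu\in\cP(E)$, then $\mu_kP_s$
converges weakly to $\mu P_s$ for each $s\geq0$.
\end{lem}

\begin{proof}{\bf .}
Let $f$ depend only on the sites of $[-l,l]$, and let $\varphi\in E$. With a
probability tending to $1$ as $L\to\infty$, each of $[-L,-l)$ and $(l,L]$
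contains a site that is vacant in $\varphi$ and receives no seed during
$[0,s]$. On this event, $f(\eta^\varphi_s)=f(\eta^\psi_s)$ for any $\psi\in E$
equal to $\varphi$ on $[-L,L]$. So $P_sf$ is bounded and continuous on $E$ for
the product topology. Since $\mu_k\to\mu$ weakly on $E$, the claim follows.
\end{proof}

We assume again that $\lambda\geq1/5$. For $l\geq0$ and $t\geq0$, set
$L=l+\lceil100t\rceil$. Let $\xi^{l,t}$ be the state at time $t$ of the process
on $[-L,L]$ started from the empty configuration. Put
\begin{equation}\label{eps}
\e_l(t)=1400\,(l+100t+3)\,e^{-\beta t}.
\end{equation}

\begin{lem}\label{local}
For all $\varphi\in E$,
$\PP\big[\eta^\varphi_t\neq\xi^{l,t}\hbox{ on }[-l,l]\big]\leq\e_l(t)$.
\end{lem}

\begin{proof}{\bf .}
A.s., $\eta^\varphi_t$ agrees on $[-l,l]$ with the process on $\Lambda$ started
from $\varphi|_\Lambda$, for all large enough $\Lambda$. It thus suffices to
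prove the bound for the latter process, with $\Lambda\supset[-L,L]$ finite.

\vip

{\bf Step 1.} At most $L+1$ clusters of $\varphi|_\Lambda$ meet $[-L,L]$. Let
$\psi$ be the configuration obtained by emptying them. We apply Proposition
\ref{merge} to each removal and use $b\leq1$. The processes on $\Lambda$
started from $\varphi|_\Lambda$ and from $\psi$ then differ at time $t$ with
probability at most $1400(L+1)e^{-\beta t}$.

\vip

{\bf Step 2.} It remains to compare the process on $\Lambda$ started from
$\psi$ with the one defining $\xi^{l,t}$. Both are initially vacant on
$[-L,L]$. Call a site a {\it $0$-wall} if it receives no seed during $(0,1]$.
For $k\geq1$, call it a {\it $k$-wall} if it receives a match during $(k-1,k]$
and no seed during $(k-1,k+1]$. A $k$-wall in $[-L,L]$ is vacant in both
processes throughout $[k,k+1]$. Each site is a $k$-wall with probability at
least $(1-e^{-1/5})e^{-2}>1/50$.

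Examine the sites $L,L-1,\dots,l+1$ in this order, looking first for a
$0$-wall $x_0$, then for a $1$-wall $x_1<x_0$, and so on. Let $S$ be the number
of walls found. Each site is examined once, and different sites have
independent marks. Hence
$$
\PP[S\leq t]\leq2^t\,\EE[2^{-S}]\leq2^t(1-1/100)^{L-l}\leq(2/e)^t.
$$
Define walls $x'_0<x'_1<\dots$ in $[-L,-l)$ symmetrically. Suppose that more
than $t$ walls are found on each side. By induction on $k\leq\lfloor t\rfloor$,
the two processes agree on $[x'_k,x_k]$ throughout $[k,k+1]$. In particular,
they agree on $[-l,l]$ at time $t$. We conclude because
$1400(L+1)e^{-\beta t}+2(2/e)^t\leq\e_l(t)$.
\end{proof}

\begin{proof} {\bf of Theorem \ref{main}.}
We now use the marks at negative times.

\vip

{\bf Step 1.} Let $X^T$ be the state at time $0$ of the process on $\zz$
started empty at time $-T$. Let $Y^{l,t}$ be the analogue of $\xi^{l,t}$ built
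on the time interval $[-t,0]$. If $T\geq t$, the state at time $-t$ of the
process defining $X^T$ lies in $E$ and is independent of the later marks. By
Lemma \ref{local},
$$
\PP\big[X^T\neq Y^{l,t}\hbox{ on }[-l,l]\big]\leq\e_l(t).
$$
In particular, $X^T$ and $X^{T+1}$ differ on $[-l,l]$ with probability at most
$2\e_l(T)$. By the Borel--Cantelli lemma, $X^T$ a.s.\ converges coordinatewise
along the integers. Its limit $X$ satisfies
\begin{equation}\label{approx}
\PP\big[X\neq Y^{l,t}\hbox{ on }[-l,l]\big]\leq\e_l(t).
\end{equation}
If the last mark at $i$ before time $0$ is a match, then $X(i)=0$. These events
are independent and have probability $\lambda/(1+\lambda)$, so that $X\in E$
a.s. Let $\Pi$ be the law of $X$.

\vip

{\bf Step 2.} By Lemma \ref{local} and (\ref{approx}), for all $\varphi\in E$,
$$
\left|(\Pi^\varphi_t)_{[-l,l]}-\Pi_{[-l,l]}\right|_{TV}\leq2\e_l(t).
$$
This gives (b) with $\alpha=\beta/2$. It also shows that $\mu P_t\to\Pi$ for
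every $\mu\in\cP(E)$. By Lemma \ref{cont},
$\Pi P_s=\lim_{t\to\infty}\mu P_{t+s}=\Pi$, so $\Pi$ is invariant. If $\mu$ is
invariant, then $\mu=\lim_{t\to\infty}\mu P_t=\Pi$. This proves (a).

\vip

{\bf Step 3.} We prove (d). Put $m=k+n/2$, $B_-=(-\infty,k]$ and
$B_+=[k+n,\infty)$. For $i\in B_-\cup B_+$, let $t_i$ be the largest integer
such that $100t_i<|i-m|$. By (\ref{approx}) with $l=0$ and by translation
invariance, there is a variable $Y(i)$, depending only on the marks at the
sites of $[i-100t_i,i+100t_i]$, such that $\PP[X(i)\neq Y(i)]\leq\e_0(t_i)$.

The families $(Y(i))_{i\in B_-}$ and $(Y(i))_{i\in B_+}$ use marks on opposite
sides of $m$, so they are independent. Replacing $X$ by $Y$, first in the joint
law and then in the two marginals, we get
$$
\left|\Pi_{B_-\cup B_+}-\Pi_{B_-}\otimes\Pi_{B_+}\right|_{TV}
\leq2\sum_{i\in B_-\cup B_+}\e_0(t_i).
$$
Since $t_i\geq|i-m|/100-1$ and $|i-m|\geq n/2$, the sum is at most $Cq^n$, with
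$q=e^{-\beta/400}$ and $C$ universal.

Point (c) is proved in Appendix \ref{appendix}.
\end{proof}

\section{Arbitrary ignition rates}\label{any}

Here $\lambda>0$ is arbitrary. Waiting for an additional time $s$ amounts to
slightly increasing the intensity of the marks. We show that the marks which
matter can hardly detect this increase.

\vip

\begin{proof} {\bf of Theorem \ref{all}.}
{\bf Step 1.} Fix $s$, $l$ and $\kappa\geq1$, and let $t$ be large. Set
$$
\gamma(u)=\frac{s}{(1+u)\log(t-1)}\,\indiq_{\{0\leq u\leq t-2\}},
$$
so that $\int\gamma=s$ and $\gamma\leq1$. At each site and each time $-u$, add
extra seeds with intensity $\gamma(u)$ and extra matches with intensity
$\lambda\gamma(u)$. We start three processes from $\varphi$ at time $-t$. The
process $\eta^1$ uses only the original marks, and $\eta^2$ uses all the marks.
The process $\eta^3$ uses the original marks and the extra marks lying in the
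cone
$$
\{(i,-u):|i|\leq l+\kappa(1+u)\}.
$$
Then $\eta^1_0$ has law $\Pi^\varphi_t$. By a time change, $\eta^2_0$ has law
$\Pi^\varphi_{t+s}$.

Since $(1+x)\log(1+x)-x\leq x^2$ for $x\geq0$, the relative entropy of the
marks of $\eta^3$ with respect to those of $\eta^1$ is at most
$$
(1+\lambda)(2l+1+2\kappa)\int_0^{t-2}(1+u)\gamma(u)^2du
=\frac{(1+\lambda)(2l+1+2\kappa)s^2}{\log(t-1)}.
$$
By Pinsker's inequality, the total variation distance between the laws of
$\eta^1_0$ and $\eta^3_0$ tends to $0$ as $t\to\infty$, uniformly in $\varphi$.

\vip

{\bf Step 2.} For $0\leq k\leq\lfloor t\rfloor-2$, we now call a site a
$k$-wall if it receives an original match during $(-k-2,-k-1]$ and no seed,
original or extra, during $(-k-2,-k]$. This has probability at least
$p=(1-e^{-\lambda})e^{-4}$. Such a site is vacant in $\eta^2$ and $\eta^3$
throughout $[-k-1,-k]$.

Let $x_0$ be the first $0$-wall to the right of $l$, let $x_1$ be the first
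$1$-wall to the right of $x_0$, and so on. Define $x'_0>x'_1>\dots$
symmetrically to the left of $-l$. The successive gaps are dominated by
independent geometric variables with parameter $p$. By the law of large
numbers, the event
$$
\big\{\max(x_k,-x'_k)\leq l+\kappa(k+1)\hbox{ for all }k\big\}
$$
has probability at least $1-\delta(\kappa)$, where $\delta(\kappa)$ does not
depend on $t$ and tends to $0$ as $\kappa\to\infty$.

On this event, $\eta^2$ and $\eta^3$ use the same marks in $[x'_k,x_k]$ during
$[-k-1,-k]$. They coincide everywhere at time $1-\lfloor t\rfloor$, because no
extra mark has occurred by then. By downward induction on $k$, they agree on
$[x'_k,x_k]$ at time $-k$. Hence they agree on $[-l,l]$ at time $0$. Letting
$t\to\infty$ and then $\kappa\to\infty$, we obtain (\ref{shift}).

\vip

{\bf Step 3.} Let $\mu$ be a weak limit point of $\Pi^{\varphi_k}_{t_k}$. At
any time $t\geq1$, a site is vacant if it received a match and no seed during
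$(t-1,t]$. So the $\mu$-probability that $j$ given sites are all occupied is at
most $(1-p)^j$, and $\mu(E)=1$. Lemma \ref{cont} and (\ref{shift}) give
$\mu P_s=\mu$ for all $s\geq0$. The last assertion of the theorem follows from
the compactness of $\cP(\{0,1\}^\zz)$.
\end{proof}

\appendix
\section{Appendix}\label{appendix}

Let $\lambda\geq1/5$ and $l\geq0$. List the elements of $\{0,1\}^{[-l,l]}$ as
$\omega_1,\dots,\omega_J$, and set
$f_j=\Pi_{[-l,l]}(\{\omega_1,\dots,\omega_j\})$.

\vip

{\bf Simulation algorithm for $\Pi_{[-l,l]}$}

\vip

{\bf Step 0.} Draw $U$ uniformly in $[0,1]$ and set $t=1$.

\vip

{\bf Step 1.} For each $j<J$, compute a number $f_j^t$ within $2^{-t}$ of the
probability that the restriction of $\xi^{l,t}$ to $[-l,l]$ belongs to
$\{\omega_1,\dots,\omega_j\}$. This is a finite computation, since the law of
$\xi^{l,t}$ is a row of the exponential of an explicit finite matrix.

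\vip

{\bf Step 2.} If $|U-f^t_j|>\e_l(t)+2^{-t}$ for all $j<J$, with $\e_l(t)$ given
by (\ref{eps}), return $\omega_i$, where $i=1+\#\{j<J:f^t_j<U\}$. Otherwise,
increase $t$ by $1$ and go back to Step 1.

\vip

By (\ref{approx}), $|f_j-f_j^t|\leq\e_l(t)+2^{-t}$. This bound tends to $0$,
and a.s.\ $U$ differs from all the $f_j$, so the algorithm stops a.s. When it
stops, $f_j^t<U$ if and only if $f_j<U$. It therefore returns $\omega_i$ with
probability $\Pi_{[-l,l]}(\{\omega_i\})$, which proves Theorem \ref{main}-(c).

\end{document}
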